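\documentclass[11pt, a4paper]{amsart}

\usepackage{enumerate, amsthm, amsmath, amssymb, hyperref, cite}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\I}{Im}

\newcommand{\ep}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Mmax}{M_\mathrm{max}}
\newcommand{\Mint}{M_\mathrm{int}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{(T(t))_{t\ge0}}
\newcommand{\inv}{^{-1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of optimal decay for semigroups]{A short proof of optimal decay for operator semigroups on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rozendaal, Seifert and Stahn determined the rate of decay of a bounded $C_0$-semigroup on a Hilbert space whose resolvent growth along the imaginary axis has positive increase. We give a short and elementary proof of their theorem. Multiplying an orbit by one arch of a sine function and applying Plancherel's theorem gives an inequality between the norms at times $t$ and $2t$, and the optimal rate follows by induction. The argument uses no powers of the resolvent, no mollifiers and no values of the resolvent off the imaginary axis, and it also covers a singularity at zero. We include short proofs of the lower bound and of the exact rate for normal semigroups.
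\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For many damped evolution equations it is far easier to estimate the stationary problem at a fixed frequency than to follow solutions in time. One therefore wants to convert estimates of the first kind into rates of decay. The abstract setting is the Cauchy problem
\begin{equation}\label{eq:ACP}
\left\{
\begin{aligned}
\dot{z}(t)&=Az(t),\quad t\ge0,\\
z(0)&=x,
\end{aligned}
\right.
\end{equation}
in which $A$ generates a bounded $C_0$-semigroup $\T$ on a Banach space $X$. If $A$ has no spectrum on the imaginary axis, then classical solutions of \eqref{eq:ACP} satisfy $\|z(t)\|\le\|T(t)A\inv\|\|Ax\|$, and the task is to describe $\|T(t)A\inv\|$ in terms of the function
\begin{equation}\label{eq:M}
M(s)=\sup_{|\xi|\le s}\|R(i\xi,A)\|,\quad s\ge0.
\end{equation}

Batty and Duyckaerts \cite{BD} bounded $\|T(t)A\inv\|$ from below by a multiple of $1/M\inv(Ct)$, and from above by a similar expression containing a logarithmic loss. On Hilbert spaces the loss was removed by Borichev and Tomilov \cite{BT} for polynomial resolvent growth, and by Batty, Chill and Tomilov \cite{BCT} for certain regularly varying rates of growth. Rozendaal, Seifert and Stahn \cite{RSS} then removed it for all functions of \emph{positive increase} (see Section~\ref{sec:functions}), a class which cannot be enlarged. A survey of these developments is given in \cite{CST}. Our aim is to give a simpler proof of the main theorem of \cite{RSS}, which reads as follows.

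\begin{thm}[{\cite[Theorem~1.1]{RSS}}]\label{thm:intro}
Suppose that $A$ generates a bounded $C_0$-semigroup $\T$ on a Hilbert space, that $\s(A)\cap i\RR=\emptyset$, and that $M$ is given by \eqref{eq:M}.
\begin{enumerate}[\upshape(a)]
\item If $M$ has positive increase, then for some $C,c>0$ and all large $t$,
\begin{equation}\label{eq:two_sided}
\frac{c}{M\inv(t)}\le\|T(t)A\inv\|\le\frac{C}{M\inv(t)}.
\end{equation}
\item If the operators $T(t)$ are normal, then positive increase of $M$ is also necessary for the upper bound in \eqref{eq:two_sided}.
\item If the operators $T(t)$ are normal and $M$ is unbounded, then for each $\ep\in(0,1)$ and all large $t$,
\begin{equation}\label{eq:normal}
\frac{1-\ep}{\Mmax\inv(t)}\le\|T(t)A\inv\|\le\frac{1}{\Mmax\inv(t)},
\end{equation}
where $\Mmax(s)=\max_{1\le\lambda\le s}M(s/\lambda)\log\lambda$, $s\ge1$.
\end{enumerate}
\end{thm}

The difficult part is the upper bound in \eqref{eq:two_sided}, and the only earlier proof we know in this generality is that of \cite{RSS}. There an orbit is multiplied by a piecewise polynomial weight of degree $n$ and split by means of a band-limited mollifier. One piece is estimated by repeated integration by parts. The other is identified, by a limit from the right half-plane, with a Fourier multiplier involving $R(is,A)^n$, where $n$ depends on $M$. Even in the polynomial case, the proof in \cite{BT} needs fractional powers of $-A$, resolvent bounds in a half-plane and the moment inequality.

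We replace all of this by a single inequality. If $m(t)=\|T(t)A\inv\|$ and $K=\sup_{t\ge0}\|T(t)\|$, then
\begin{equation}\label{eq:idea}
m(2t)\le K^2\left(\frac{\pi M(r)}{t}\,m(t)+\frac1r\right)
\end{equation}
for all $t>0$ and all large $r$. Powers of the resolvent are needed in \cite{RSS} because the whole decay is obtained in one step. In \eqref{eq:idea} we ask only for a fixed small factor in front of $m(t)$, and one resolvent is enough for that. The rest of the decay is inherited from earlier times. Positive increase enters only at the end, as the statement that $M\inv(2t)=O(M\inv(t))$.

The ingredients have a history. Cutting off an orbit in time and applying Plancherel's theorem is a device from control theory; see Burq and Zworski \cite{BZ} and Miller \cite{Mi}. It underlies the proofs of the Gearhart--Pr\"uss theorem by Helffer and Sj\"ostrand \cite{HS} and by Wei \cite{Wei}; see also \cite[Section~8]{Jia} for bounded semigroups and \cite{DS} for another short proof. Wei's argument, which concerns bounded resolvents and uses a cut-off built from sines and exponentials, is the closest to ours. Inequalities with a remainder governed by a free parameter are familiar from weak Poincar\'e inequalities \cite{RW} and weak observability \cite{AT}. Our contribution is to observe that the cut-off argument tolerates such a remainder, which absorbs all high frequencies, and that the resulting recursion \eqref{eq:idea} gives the optimal rate.

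Section~\ref{sec:functions} contains the one fact about positive increase that we need. In Section~\ref{sec:opt} we prove part~(a) of Theorem~\ref{thm:intro}, allowing any majorant of the resolvent in the upper bound, and we treat singularities at zero by the same argument. In Section~\ref{sec:general} we prove parts (b) and (c), and record what our recursion gives for arbitrary resolvent growth. Apart from basic semigroup theory, the proofs use only Plancherel's theorem and, for (b) and (c), the spectral theorem.

All spaces are complex and non-zero. We write $\RR_+=[0,\infty)$ and $R(z,A)=(z-A)\inv$, and $f\asymp g$ means that $f=O(g)$ and $g=O(f)$ at infinity. The letter $K$ always denotes $\sup_{t\ge0}\|T(t)\|$, so $K\ge1$. The Fourier transform is $\F u(s)=\int_\RR e^{-is\tau}u(\tau)\,\dd\tau$, and $\|\cdot\|_2$ is the $L^2$-norm over $\RR$. Plancherel's theorem states that $\|\F u\|_2=\sqrt{2\pi}\|u\|_2$ for square-integrable functions $u$ with values in a Hilbert space.

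\section{Functions of positive increase}\label{sec:functions}

Let $a\ge0$. A non-decreasing function $M\colon[a,\infty)\to(0,\infty)$ has \emph{positive increase} if there are $\alpha>0$, $c\in(0,1]$ and $s_0>a$ such that
\begin{equation}\label{eq:pos_inc}
M(\lambda s)\ge c\lambda^\alpha M(s),\quad\lambda\ge1,\ s\ge s_0.
\end{equation}
Such a function is unbounded. For any continuous non-decreasing function $M\colon[a,\infty)\to\RR_+$, such as the one in \eqref{eq:M}, we put
$$M\inv(t)=\sup\{s\ge a:M(s)\le t\},\quad t\ge M(a).$$
Thus $M(s)\le t$ if and only if $s\le M\inv(t)$. If $M$ is unbounded, then $M\inv$ is finite, $M(M\inv(t))=t$, and $M\inv(t)\to\infty$ as $t\to\infty$. The following lemma is a form of \cite[Lemma~2.1 and Proposition~2.2]{RSS}. We include the proof.

\begin{lem}\label{lem:doubling}
A continuous, non-decreasing and unbounded function $M\colon[a,\infty)\to(0,\infty)$ has positive increase if and only if there is $D>1$ such that
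\begin{equation}\label{eq:doubling}
M\inv(2t)\le DM\inv(t)
\end{equation}
for all large $t$. In this case $M\inv(\kappa t)\asymp M\inv(t)$ for every $\kappa>0$.
\end{lem}

\begin{proof}
Assume \eqref{eq:pos_inc} and choose $D>1$ with $cD^\alpha>2$. Then $M(DM\inv(t))>2t$ for large $t$, which gives \eqref{eq:doubling}. Conversely, assume \eqref{eq:doubling}, let $s$ be large and put $t=\frac23M(s)$. Then $M\inv(t)<s$, so $M(Ds)\ge M(M\inv(2t))=\frac43M(s)$. Iteration and monotonicity give \eqref{eq:pos_inc} with $D^\alpha=\frac43$ and $c=\frac34$. The last assertion follows by iterating \eqref{eq:doubling}, since $M\inv$ is non-decreasing.
\end{proof}

\section{Optimal decay under positive increase}\label{sec:opt}

\subsection{Singularity at infinity}

We begin with the upper bound, in the general form given in \cite[Theorem~3.2]{RSS}.

\begin{thm}\label{thm:inf}
Suppose that $A$ generates a bounded $C_0$-semigroup $\T$ on a Hilbert space and that $\s(A)\cap i\RR=\emptyset$. If $M\colon\RR_+\to(0,\infty)$ is continuous, non-decreasing and of positive increase, and $\|R(is,A)\|\le M(|s|)$ for all $s\in\RR$, then
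$$\|T(t)A\inv\|=O\big(1/M\inv(t)\big),\quad t\to\infty.$$
\end{thm}

\begin{proof}
Write $B=A\inv$ and $m(t)=\|T(t)B\|$.

\emph{Step 1.} Let $r>0$ and $L\ge\max\{M(r),1/r\}$. Then
\begin{equation}\label{eq:freq}
\|Bx\|\le L\|B(is-A)x\|+\frac{\|x\|}{r},\quad s\in\RR,\ x\in D(A).
\end{equation}
For $|s|\le r$ this follows from $Bx=R(is,A)B(is-A)x$, and for $|s|>r$ it follows from $isBx=B(is-A)x+x$.

\emph{Step 2.} Fix $t\ge0$, $h>0$ and $x\in D(A)$. For $t\le\tau\le t+h$ put
$$\chi(\tau)=\sin\frac{\pi(\tau-t)}{h},\qquad u(\tau)=\chi(\tau)T(\tau)x,\qquad f(\tau)=\chi'(\tau)T(\tau)x,$$
and extend these functions by zero. On $[t,t+h]$ we have $u'-Au=f$, and $u$ vanishes at both endpoints. Since $A$ is closed, integration by parts gives $\F u(s)\in D(A)$ and $(is-A)\F u(s)=\F f(s)$ for $s\in\RR$. Apply \eqref{eq:freq} to the vector $\F u(s)$ and take $L^2$-norms in $s$. By Plancherel's theorem,
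$$\|Bu\|_2\le L\|Bf\|_2+\frac{\|u\|_2}{r}.$$
For $t\le\tau\le t+h$ we have $K\inv\|T(t+h)Bx\|\le\|BT(\tau)x\|\le Km(t)\|x\|$. Hence
$$K\inv\|\chi\|_2\|T(t+h)Bx\|\le KL\|\chi'\|_2\,m(t)\|x\|+\frac{K}{r}\|\chi\|_2\|x\|.$$
As $\|\chi'\|_2=\frac\pi h\|\chi\|_2$ and $D(A)$ is dense, we obtain
\begin{equation}\label{eq:rec}
m(t+h)\le K^2\left(\frac{\pi L}{h}\,m(t)+\frac1r\right).
\end{equation}

\emph{Step 3.} Take $D$ from Lemma~\ref{lem:doubling}, and put $\ep=(2\pi K^2D)\inv$ and $g(t)=M\inv(\ep t)m(t)$. For all $t\ge t_0$, with $t_0>0$ large enough, we may use \eqref{eq:rec} with $h=t$, $L=\ep t$ and $r=M\inv(L)$. Together with \eqref{eq:doubling} this gives
$$g(2t)\le DM\inv(\ep t)m(2t)\le\tfrac12g(t)+DK^2,\quad t\ge t_0.$$
Choose $G\ge2DK^2$ such that $g\le G$ on $[t_0,2t_0]$. By induction $g\le G$ on $[2^nt_0,2^{n+1}t_0]$ for every $n\ge0$. Since $M\inv(\ep t)\asymp M\inv(t)$, the theorem follows.
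\end{proof}

\begin{rem}\label{rem:B}
Steps 2 and 3 use only two properties of $B$: it is a bounded operator commuting with the semigroup, and it satisfies \eqref{eq:freq} for all large $L$ and $r=M\inv(L)$. They therefore prove that $\|T(t)B\|=O(1/M\inv(t))$ for every such $B$, with no assumption on $\s(A)$. A fixed constant $C$ in front of the last term of \eqref{eq:freq} is harmless, because we may replace $B$ by $B/C$.
\end{rem}

The lower bound and its proof are essentially due to Batty and Duyckaerts \cite{BD}.

\begin{prp}\label{prp:lower}
Suppose that $A$ generates a bounded $C_0$-semigroup $\T$ on a Banach space, that $\s(A)\cap i\RR=\emptyset$, and that the function $M$ in \eqref{eq:M} is unbounded. Then for all large $t$,
$$\|T(t)A\inv\|\ge\frac{1}{2M\inv(3Kt)}.$$
\end{prp}

\begin{proof}
Let $m(t)=\|T(t)A\inv\|$ and $t\ge2\|A\inv\|$, so that $2m(t)\le Kt$. If $y=R(is,A)x$, then $Ay=isy-x$ and
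$$y=e^{-ist}T(t)A\inv Ay+\int_0^te^{-is\tau}T(\tau)x\,\dd\tau.$$
Thus $\|y\|\le|s|m(t)\|y\|+(m(t)+Kt)\|x\|$, and so $\|R(is,A)\|\le3Kt$ whenever $2|s|m(t)\le1$. As $M$ is unbounded this forces $m(t)>0$, and it shows that $M(1/(2m(t)))\le3Kt$, which is the claim.
\end{proof}

Theorem~\ref{thm:inf}, Proposition~\ref{prp:lower} and the last assertion of Lemma~\ref{lem:doubling} together prove part~(a) of Theorem~\ref{thm:intro}.

\subsection{Singularities at zero and infinity}

The companion results \cite[Theorems~3.6 and~3.9]{RSS} allow $0\in\s(A)$. They are not needed for Theorem~\ref{thm:intro}, but by Remark~\ref{rem:B} they require only a new Step~1. For this we use the Taylor expansion behind the Kallman--Rota inequality \cite{KR}.

\begin{thm}\label{thm:zero}
Suppose that $A$ generates a bounded $C_0$-semigroup $\T$ on a Hilbert space and that $\s(A)\cap i\RR=\{0\}$. Let $M\colon[1,\infty)\to(0,\infty)$ be continuous, non-decreasing and of positive increase, with $\|R(i/s,A)\|\le M(|s|)$ for $|s|\ge1$.
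\begin{enumerate}[\upshape(a)]
\item If $\sup_{|s|\ge1}\|R(is,A)\|<\infty$, then $\|T(t)AR(1,A)\|=O(1/M\inv(t))$ as $t\to\infty$.
\item If $\|R(is,A)\|\le M(|s|)$ for $|s|\ge1$, then $\|T(t)AR(1,A)^2\|=O(1/M\inv(t))$ as $t\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $B=AR(1,A)^k$, with $k=1$ in case (a) and $k=2$ in case (b). Let $L$ be large and $r=M\inv(L)\ge1$. Since $0\in\s(A)$, we have $L\ge\|R(i/r,A)\|\ge r$. By Remark~\ref{rem:B} it suffices to prove that
\begin{equation}\label{eq:freq0}
\|Bx\|\le L\|B(is-A)x\|+\frac{4K^3}{r}\|x\|,\quad s\in\RR,\ x\in D(A).
\end{equation}
This is immediate when $\|R(is,A)\|\le L$, which covers $|s|\ge1/r$ in case (a) and $1/r\le|s|\le r$ in case (b). For $|s|>r$ in case (b) it follows from $isBx=B(is-A)x+ABx$ and $\|AB\|\le(K+1)^2\le4K^3$.

It remains to consider $|s|<1/r$. The vector $y=R(1,A)^kx$ lies in $D(A^2)$ and satisfies $Ay=Bx$ and $\|y\|\le K\|x\|$. Taylor's formula
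$$T(h)y=y+hAy+\int_0^h(h-\tau)T(\tau)A^2y\,\dd\tau$$
with $h=r/K$ gives
$$\|Bx\|\le\frac{2K^3}{r}\|x\|+\frac r2\|ABx\|\le\frac{2K^3}{r}\|x\|+\frac r2\|B(is-A)x\|+\frac12\|Bx\|.$$
Since $r\le L$, this yields \eqref{eq:freq0}.
\end{proof}

\section{Decay under arbitrary resolvent growth}\label{sec:general}

Suppose that $\T$ is a bounded $C_0$-semigroup of normal operators with $\s(A)\cap i\RR=\emptyset$. Then $A$ is normal and $T(t)=e^{tA}$; see \cite[Chapter~13]{Ru}. With $M$ as in \eqref{eq:M}, the spectral theorem gives
\begin{equation}\label{eq:spectral}
m(t):=\|T(t)A\inv\|=\sup_{z\in\s(A)}\frac{e^{t\R z}}{|z|},\qquad\frac1{M(s)}=\dist\big(i[-s,s],\s(A)\big).
\end{equation}
As in \cite[Proposition~5.1]{BCT} and \cite[Theorem~4.4]{RSS}, the remaining assertions come from comparing these two formulas. We shorten the comparison by first computing $1/\Mmax\inv$ exactly, and then deduce (b) from (c).

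\begin{proof}[Proof of Theorem~\ref{thm:intro}, parts \textup{(b)} and \textup{(c)}]
Assume that $M$ is unbounded, and put
$$\mu(t)=\sup_{s\ge1}\frac{e^{-t/M(s)}}{s}\in(0,1],\quad t\ge0.$$
For $r\ge1$, the inequality $\mu(t)\le1/r$ says that $M(s)\log(r/s)\le t$ for all $s\ge1$, that is, $\Mmax(r)\le t$. Hence $\mu(t)=1/\Mmax\inv(t)$. Moreover, for each fixed $S\ge1$ there is $s>S$ with $M(s)>M(S)$, so
\begin{equation}\label{eq:negligible}
e^{-t/M(S)}=o(\mu(t)),\quad t\to\infty.
\end{equation}

Every $z\in\s(A)$ satisfies $-\R z=|z-i\I z|\ge1/M(|z|)$. So $e^{t\R z}/|z|$ is at most $\mu(t)$ if $|z|\ge1$, and at most $\|A\inv\|e^{-t/M(1)}$ if $|z|<1$. By \eqref{eq:negligible} it follows that $m(t)\le\mu(t)$ for large $t$.

Given $\ep\in(0,1)$, choose $S\ge1$ such that $s+1/M(s)\le s/(1-\ep)$ for $s\ge S$. For each such $s$ there is a point $z\in\s(A)$ at distance $1/M(s)$ from $i[-s,s]$. It satisfies $\R z\ge-1/M(s)$ and $|z|\le s/(1-\ep)$. Therefore
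$$m(t)\ge(1-\ep)\sup_{s\ge S}\frac{e^{-t/M(s)}}{s}.$$
By \eqref{eq:negligible} this supremum equals $\mu(t)$ for large $t$. This proves (c).

For (b), suppose that $m(t)\le C/M\inv(t)$ for large $t$. Since $m(t)>0$ by \eqref{eq:spectral}, $M\inv(t)$ is finite, so $M$ is unbounded. Taking $s=M\inv(t)$ in the definition of $\mu(2t)$, and using (c) with $\ep=\frac12$, we find that for large $t$,
$$\frac{e^{-2}}{M\inv(t)}\le\mu(2t)\le2m(2t)\le\frac{2C}{M\inv(2t)}.$$
By Lemma~\ref{lem:doubling}, $M$ has positive increase.
\end{proof}

The proof of Theorem~\ref{thm:intro} is now complete. Since \eqref{eq:rec} was derived without positive increase, it also gives a rate for general bounded semigroups and arbitrary $M$.

\begin{thm}\label{thm:int}
Make the assumptions of Theorem~\ref{thm:inf}, except that $M$ need not have positive increase. Let $c=(2\pi eK^2)\inv$ and $\Mint(s)=\int_1^sM(\xi)\,\xi\inv\dd\xi$, $s\ge1$. Then
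$$\|T(t)A\inv\|=O\big(1/\Mint\inv(ct)\big),\quad t\to\infty.$$
\end{thm}

\begin{proof}
Choose an integer $n_0\ge0$ with $e^{n_0}M(e^{n_0})\ge1$. Put $t_{n_0}=0$ and $t_{n+1}=t_n+M(e^n)/c$ for $n\ge n_0$, so that $ct_n\le\Mint(e^n)$. By \eqref{eq:rec} with $r=e^n$ and $L=M(e^n)$,
$$e^{n+1}m(t_{n+1})\le\tfrac12e^nm(t_n)+eK^2,$$
and hence $m(t_n)=O(e^{-n})$. For large $t$ choose $n$ with $e^n\le\Mint\inv(ct)<e^{n+1}$. Then $t_n\le t$, so $m(t)\le Km(t_n)=O(1/\Mint\inv(ct))$.
\end{proof}

\begin{rem}
We always have $\Mmax(s)\le\Mint(s)\le M(s)\log s$. Suppose that $M$ has quasi-positive increase in the sense of \cite{RSS}, which means that $M(\xi)\le CM(s)(\xi/s)^{1/N(s)}$ for $s\ge\xi\ge s_0$, with $N$ positive and non-decreasing. Integration then gives $\Mint=O(MN)$. Thus Theorem~\ref{thm:int} also yields the rate in \cite[Theorem~4.1]{RSS} up to the constant multiplying $t$. It does not recover the value of that constant, which matters when $M$ grows slowly.
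\end{rem}

\end{document}
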